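\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\begin{document}

\begin{center}
{\Large\bf The preference of $\mu$\,-\,$\tau$ symmetry breaking\\ for maximal CP violation, to all orders}

\vspace{.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

Fukuyama and Mimura argued that a broken $\mu$-$\tau$ exchange symmetry favors large CP violation, using first-order relations for special breaking patterns. We prove an exact version of this claim in which all breaking parameters are free. The mass matrix is drawn from any basis-independent ensemble whose weight is convex and decreasing in the squared size of the breaking. We fix arbitrary masses and angles $\theta_{12}$, $\theta_{13}$, and confine $\theta_{23}$ to any window centered on $\pi/4$. The probability density of the Dirac phase is then a non-decreasing function of $|\sin\delta|$. The point $\theta_{23}=\pi/4$, $\delta=\pm\pi/2$ is the most probable one, and it also requires the least breaking. For Gaussian ensembles we obtain the exact distribution, and a necessary and sufficient condition for the preference to hold for all spectra. In the examples with natural breaking in the light mass matrix, the preference is at most five percent. It can exceed a factor of ten when the breaking lies in the right-handed Majorana mass matrix.

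\section{Introduction}

The neutrino mixing angles $\theta_{12}$ and $\theta_{13}$ are now known at the percent level, while the octant of $\theta_{23}$ and the Dirac phase $\delta$ remain open. A recent global fit \cite{NuFIT} gives $\sin^2\theta_{12}\simeq0.304$, $\sin^2\theta_{13}\simeq0.0224$ and $\Delta m^2_{21}/|\Delta m^2_{3\ell}|\simeq0.030$, which we use below. For the normal hierarchy (NH) it finds no significant departure of $\theta_{23}$ from $\pi/4$ and allows CP conservation. For the inverted hierarchy (IH) it prefers $\delta$ near $280^\circ$.

The $\mu$-$\tau$ exchange symmetry \cite{FN,XZ} leads to $\theta_{23}=\pi/4$ and $\theta_{13}=0$, so it must be broken. Fukuyama and Mimura \cite{FM} proposed that a breaking which produces the observed $\theta_{13}$ and leaves $\theta_{23}$ nearly maximal favors a large CP phase. They derived the first-order relations
\begin{equation}
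\Delta\equiv\theta_{23}-\frac\pi4\simeq\kappa\sin\theta_{13}\cos\delta,
\qquad \kappa=\cot\theta_{12},\quad \cot2\theta_{12},\quad -\tan2\theta_{12}.
\label{FM}
\end{equation}
The first value applies to rank-2 matrices in NH. The other two apply to IH with one breaking parameter set to zero. For general breaking their conclusion rests on a naturalness argument.

General breaking has been studied by perturbation theory and numerical scans \cite{Grimus,MR,BY,GJP,LMW,Zhao}. In particular, Ref.~\cite{LMW} finds that small perturbations can give any value of $\delta$. Sharp correlations are known under additional conditions, such as a common origin of $\mu$-$\tau$ and CP breaking \cite{GHY}, a residual $Z_2$ \cite{GDR}, the equality $|U_{\mu1}|=|U_{\tau1}|$ \cite{XZhou}, or the reflection symmetry \cite{HS}. We know of no proof that general breaking prefers CP violation.

Since every $\delta$ can occur, a preference must concern either the probability of $\delta$ or the amount of breaking it requires. We prove statements of both kinds, without expanding in $\theta_{13}$, in mass ratios or in the breaking. For the probability we adapt the basis-independence principle of neutrino anarchy \cite{HMW,HM} to an approximate symmetry. The first relation in Eq.~(\ref{FM}) reappears as an extreme case.

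Section 2 states the general results. Section 3 solves the Gaussian ensembles and evaluates the strength of the preference, and Section 4 concludes. The proofs are collected in Appendix A. Appendix B compares the results with the reflection symmetry and with anarchy.

\section{CP phase and general $\mu$-$\tau$ breaking}

We take the charged-lepton mass matrix to be diagonal and write the Majorana mass matrix as $M=U^*{\rm diag}(m_1,m_2,m_3)U^\dagger$. In the basis $\nu_e$, $(\nu_\mu+\nu_\tau)/\sqrt2$, $(\nu_\tau-\nu_\mu)/\sqrt2$, and in the notation of Ref.~\cite{FM}, it reads
\begin{equation}
\bar M=\begin{pmatrix} D&\sqrt2A&\sqrt2A'\\ \sqrt2A&E&B'\\ \sqrt2A'&B'&F\end{pmatrix},
\qquad \epsilon^2\equiv2|A'|^2+|B'|^2 .
\end{equation}
The symmetry is exact for $\epsilon=0$. In general $\sqrt2\,\epsilon$ is the Frobenius distance from $M$ to the $\mu$-$\tau$ symmetric matrices.

Let $v=(0,-1,1)^T/\sqrt2$ be the $\mu$-$\tau$ odd state. Its mass composition is given by
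\begin{equation}
w=U^\dagger v,\qquad p_i=|w_i|^2,\qquad p_1+p_2+p_3=1 .
\end{equation}
From $F=v^TMv$ and $|Mv|^2=\epsilon^2+|F|^2$ we have, exactly,
\begin{equation}
F=\sum_i\tilde m_ip_i,\qquad
\epsilon^2=\sum_im_i^2p_i-\Big|\sum_i\tilde m_ip_i\Big|^2,
\qquad \tilde m_i=m_ie^{i\alpha_i},
\label{eps}
\end{equation}
where $\alpha_i=2\arg w_i$ can be shifted freely by the Majorana phases. At fixed $\alpha_i$, $\epsilon^2$ is a concave function of $p=(p_1,p_2,p_3)$. This concavity is the origin of the preference.

Let $P(M)$ be a continuous probability density with respect to the flat measure on complex symmetric matrices. We call it \emph{invariant} if $P(G^TMG)=P(M)$ for every unitary $G$ that commutes with the exchange. These $G$ form $U(2)\times U(1)$. Invariance gives $\sqrt2A'$ and $B'$ the same distribution, and so makes precise the condition $A'\sim B'$ of Ref.~\cite{FM}. It does not constrain any individual matrix.

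At fixed masses, the average of an invariant $P$ over the phases of the $w_i$ depends only on $p$. We denote this average by $W(p)=\langle P\rangle_\alpha$, and call the ensemble \emph{convex} if $W$ is convex. A convex non-increasing function of a concave function is convex. Hence, by Eq.~(\ref{eps}), every density
\begin{equation}
P(M)=\Phi(m_1,m_2,m_3;\epsilon^2),\qquad
\Phi\ \text{convex and non-increasing in }\epsilon^2,
\label{class}
\end{equation}
defines a convex ensemble, and so does any mixture of such densities. Examples are $e^{-\epsilon^2/\epsilon_0^2}$, $(1+\epsilon^2/\epsilon_0^2)^{-N}$ with $N>0$, and $\max(1-\epsilon^2/\epsilon_0^2,0)$, each multiplied by any normalizable function of the masses. The scale $\epsilon_0$ need not be small and may depend on the masses.

From now on we condition on the three masses and on $\theta_{12},\theta_{13}\in(0,\pi/2)$. Their values are arbitrary, provided that $P$ does not vanish identically there, and a massless neutrino is included as a limit. We write $\rho(\Delta,\delta)$ for the resulting density with respect to $d\sin^2\theta_{23}\,d\delta$. In anarchy $\rho$ is constant. The following results are proved in Appendix A.

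\medskip
$\bullet$ {\bf Result I} (nearly maximal $\theta_{23}$)

Let $L(\Delta)\ge0$ be bounded, even, non-increasing in $|\Delta|$ and positive near zero. For every convex ensemble, the density
\begin{equation}
f(\delta)\propto\int d\sin^2\theta_{23}\;L(\Delta)\,\rho(\Delta,\delta)
\label{f}
\end{equation}
depends only on $|\sin\delta|$ and is non-decreasing in it. The same holds for $\rho(0,\delta)$. The increase is strict if $W$ is strictly convex.

\medskip
Here $L$ may be a window $|\Delta|\le\Delta_0$ of any width, or a likelihood centered on maximal mixing. The result survives multiplication of $P$ by any bounded non-negative function of $p_3$. One may therefore also demand that the odd state be mostly $\nu_3$.

\medskip
$\bullet$ {\bf Result II} (most probable point)

Let $j=\sin2\theta_{23}\sin\delta=J/J_{\max}$, where $J$ is the Jarlskog invariant and $J_{\max}=\frac12s_{12}c_{12}s_{13}c_{13}^2$. For every convex ensemble, $\rho$ is non-decreasing in $|j|$ along each curve $\tan2\Delta/\cos\delta={\rm const}$, including $\cos\delta=0$. Consequently $\rho$ attains its global maximum at
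\begin{equation}
\theta_{23}=\frac\pi4,\qquad \delta=\pm\frac\pi2 .
\label{cbm}
\end{equation}
There is no other maximum if $W$ is strictly convex.

\medskip
$\bullet$ {\bf Result III} (Jarlskog invariant)

With $\theta_{23}$ unconstrained, every convex ensemble obeys
\begin{equation}
1-j_0\ \le\ {\rm Prob}(|j|\ge j_0)\ \le\ \frac2\pi\arccos j_0,
\qquad 0\le j_0\le1 .
\label{jar}
\end{equation}
Both bounds are optimal. In particular, $1/2\le\langle|J|\rangle/J_{\max}\le2/\pi$.

\medskip
$\bullet$ {\bf Result IV} (least breaking)

Let $\epsilon_{\min}(\Delta,\delta)$ be the smallest $\epsilon$ among all matrices with the given masses and oscillation parameters. It is non-increasing in $|j|$ along the curves of Result II, and so attains its minimum at the points (\ref{cbm}). For every $\Delta_0$, its minimum over $|\Delta|\le\Delta_0$ is non-increasing in $|\sin\delta|$.

\medskip
Result I is the claim of Ref.~\cite{FM} in exact form, for both hierarchies and with no rank condition or texture zero. Result IV is a counterpart that involves no ensemble.

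\section{Gaussian models for $\mu$-$\tau$ breaking}

\subsection{Condition on the variances}

A standard random-matrix description of a broken symmetry gives a separate variance to the block that connects the symmetry sectors \cite{RP}. In our case this leads to the invariant density
\begin{equation}
P\propto\exp\left[-a\left(|D|^2+4|A|^2+|E|^2\right)-2b\,\epsilon^2-c\,|F|^2\right],
\qquad a,b,c>0 .
\label{gauss}
\end{equation}
Anarchy is $a=b=c$. The orders of magnitude assumed in Appendix A of Ref.~\cite{FM} are realized by $a=b\gg c$ for NH and $b=c\gg a$ for IH.

We factor out $\exp(-a\,{\rm tr}\,M^\dagger M)$, which depends only on the masses. Eq.~(\ref{eps}) then gives
\begin{equation}
W\propto\langle e^Q\rangle_\alpha,\qquad
Q=-\lambda\sum_im_i^2p_i+\gamma\Big|\sum_i\tilde m_ip_i\Big|^2,
\label{Q}
\end{equation}
with $\lambda=2(b-a)$ and $\gamma=2b-a-c$. The second derivative along a direction $\dot p\neq0$, with $\sum_i\dot p_i=0$, is
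\begin{equation}
\ddot W\propto\Big\langle\Big(\dot Q^2+2\gamma\Big|\sum_i\tilde m_i\dot p_i\Big|^2\Big)e^Q\Big\rangle_\alpha .
\label{hess}
\end{equation}
Thus $W$ is convex for $\gamma\ge0$. It is strictly convex for $\gamma>0$, since at least two masses are nonzero.

Conversely, let $\gamma<0$ and rescale $m_i^2\to s\,m_i^2$. This is equivalent to rescaling $a,b,c$ together. The right side of Eq.~(\ref{hess}) becomes $2s\gamma\sum_im_i^2\dot p_i^2+O(s^2)$, uniformly in $p$, so $W$ is strictly concave for small $s$. The proofs of Results I and II are linear in $W$, and their inequalities are then strictly reversed. We conclude that \emph{Results I and II hold for every spectrum if and only if $2b\ge a+c$}. In terms of the variances of Eq.~(\ref{gauss}), this condition is
\begin{equation}
\frac1{\langle|B'|^2\rangle}\ \ge\ \frac1{\langle|E|^2\rangle}+\frac1{\langle|F|^2\rangle}.
\label{iff}
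\end{equation}
Both hierarchical choices above satisfy it.

\subsection{Exact distribution}

Define the unit vector
\begin{equation}
\mathbf n=(\cos2\Delta\cos\delta,\ \cos2\Delta\sin\delta,\ \sin2\Delta),
\label{n}
\end{equation}
and, with $\omega=s_{12}c_{12}s_{13}\simeq0.0688$, the coefficients
\begin{align}
\bar p_i&=\tfrac12(1-|U_{ei}|^2),\qquad \xi=\omega\,(1,-1,0),\nonumber\\
\zeta&=\tfrac12\left(c_{12}^2s_{13}^2-s_{12}^2,\ s_{12}^2s_{13}^2-c_{12}^2,\ c_{13}^2\right)
\simeq(-0.1442,\,-0.3446,\,0.4888).
\label{coef}
\end{align}
For $\gamma=0$ we have $W\propto\exp(-\sum_ig_ip_i)$ with $g_i=\lambda m_i^2$. For any weight of this form, Appendix A gives the normalized density
\begin{equation}
\rho=\frac{|\mathbf h|}{2\pi\sinh|\mathbf h|}\,I_0\big(|\mathbf h\times\mathbf n|\big),
\qquad
\mathbf h=-\sum_ig_i\,(\xi_i,\,0,\,\zeta_i),
\label{bessel}
\end{equation}
where $I_0$ is the modified Bessel function. The density is largest on the curve $\mathbf h\cdot\mathbf n=0$, that is,
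\begin{equation}
\tan2\Delta=-\frac{h_x}{h_z}\cos\delta .
\label{ridge}
\end{equation}
To first order in $\theta_{13}$ this has the form of Eq.~(\ref{FM}), and Eq.~(\ref{bessel}) gives the spread around it.

For $\gamma>0$ we use $e^{\gamma|F|^2}=(\gamma/\pi)\int d^2\sigma\,e^{-\gamma|\sigma|^2+2\gamma{\rm Re}(\sigma^*F)}$ and $\sum_ip_i=1$. The exponent becomes linear in $p$, and
\begin{equation}
\rho\propto\int d^2\sigma\,\Big\langle e^{-\sum_ig_i\bar p_i}\,I_0\big(|\mathbf h\times\mathbf n|\big)\Big\rangle_\alpha,
\qquad g_i=(\lambda-\gamma)m_i^2+\gamma|\sigma-\tilde m_i|^2 .
\end{equation}
Every Gaussian ensemble obeying Eq.~(\ref{iff}) is therefore a positive superposition of smeared relations (\ref{ridge}). Their slopes differ, but all of them pass through the points (\ref{cbm}).

\subsection{Strength of the preference}

We measure the preference by the odds of maximal CP violation against CP conservation at maximal $\theta_{23}$,
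\begin{equation}
{\cal R}=\rho(0,\pi/2)/\rho(0,0).
\end{equation}
For $\gamma=0$, Eq.~(\ref{bessel}) and $I_0'\le I_0$ give
\begin{equation}
{\cal R}=\frac{I_0(|\mathbf h|)}{I_0(|h_z|)}\le\exp\frac{h_x^2}{2|h_z|}.
\label{R0}
\end{equation}

To set the size of the breaking, we require that the observed $\theta_{13}$ be typical before we condition on it. Invariance gives $\langle s_{13}^2\rangle=\langle p_1+p_2\rangle/2$, and the Haar measure is uniform in $(p_1,p_2)$. For $G_i\equiv g_i-g_3\gg1$ we therefore have
\begin{equation}
\langle s_{13}^2\rangle\simeq\frac12\left(\frac1{G_1}+\frac1{G_2}\right).
\label{cal}
\end{equation}

\medskip
$\bullet$ Breaking in the light mass matrix

For $\gamma=0$, the measured mass splittings give $|h_x/h_z|\simeq0.0043$ in either hierarchy. Eq.~(\ref{cal}) requires $G_1\simeq G_2\simeq45$, so that $h_z\simeq22$ and ${\cal R}-1\lesssim2\times10^{-4}$.

For any $\gamma\ge0$ we prove in Appendix A that
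\begin{equation}
1\le{\cal R}\le e^{t/2}\,\frac{I_0\big((q-t)/2\big)}{I_0(q/2)},
\label{Rbound}
\end{equation}
where
\begin{align}
q&=\gamma\min_{\alpha}\Big|\sum_i\tilde m_i\zeta_i\Big|^2,\nonumber\\
t&=\omega^2\Big[\tfrac12\big(|\lambda|\Delta m^2_{21}+2\gamma(m_1+m_2)m_{\max}\big)^2+\gamma(m_1+m_2)^2\Big].
\label{qt}
\end{align}
Take NH with $m_1=0$, $0\le\lambda\le\gamma$ and $\gamma m_3^2=45$. For $b\gg a,c$ this makes $\sqrt2|A'|$ typically equal to $s_{13}m_3$. Then $q\simeq8.29$ and $t\le0.69$, which gives ${\cal R}\le1.05$. In these cases the preference exists, but it is too weak to make CP conservation unnatural.

\medskip
$\bullet$ Breaking in the right-handed Majorana mass matrix

Consider a seesaw with a flavor-universal Dirac mass, $M=-m_D^2M_R^{-1}$, and let $M_R$ have the distribution (\ref{gauss}). The matrix $-M_R^*$ has the same distribution, and it is diagonalized by the same $U$ as $M$. Results I--III, the condition (\ref{iff}) and the formulas of Section 3.2 thus apply to $M_R$, with $m_i$ replaced by $m_D^2/m_i$.

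For $\gamma=0$ we now have $g_i\propto1/m_i^2$, so $g_1$ and $g_2$ can be very different. NH with $m_1\simeq2.9$ meV gives $G_1/G_2=10$, and Eq.~(\ref{cal}) is met by $G_1=250$, $G_2=25$. Then
\begin{equation}
h_x\simeq-15.5,\qquad h_z\simeq44.7,\qquad {\cal R}\simeq13 .
\end{equation}
Eq.~(\ref{bessel}) also applies to a non-maximal angle. At the NH best fit $\theta_{23}\simeq43.8^\circ$ \cite{NuFIT}, this example peaks at $|\delta|\simeq97^\circ$, with a density about seven times that at $\delta=\pi$.

As $m_1\to0$ at fixed $G_2$, ${\cal R}$ diverges and the distribution concentrates on
\begin{equation}
\tan2\Delta=\frac{2s_{12}c_{12}s_{13}}{s_{12}^2-c_{12}^2s_{13}^2}\cos\delta .
\label{rank2}
\end{equation}
This is the known relation $|U_{\mu1}|=|U_{\tau1}|$ \cite{GDR,XZhou}. Its first-order form is Eq.~(\ref{FM}) with $\kappa=\cot\theta_{12}$.

\section{Conclusion}

The squared size of the $\mu$-$\tau$ breaking is a concave function of the mass composition of the $\mu$-$\tau$ odd state. We have shown that this implies a monotonic preference for large $|\sin\delta|$ in every ensemble of the form (\ref{class}), to all orders and for any spectrum. Independently of any ensemble, maximal $\theta_{23}$ with maximal CP violation requires the least breaking. For Gaussian ensembles the exact condition for the preference is Eq.~(\ref{iff}).

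The strength of the preference depends on the model. It is at most a few percent in our examples with breaking in the light mass matrix, whereas in the seesaw it grows without bound as $m_1\to0$. A measurement of $\delta$ near $\pi$ would say little about the former case and would count against the latter.

Our probability statements require an assumption on the ensemble, as the counterexample in Appendix A shows. We have not shown that the gauge-mediated model of Ref.~\cite{FM} generates a convex ensemble. If a non-maximal $\theta_{23}$ is established, the centered window of Result I will no longer describe the data, and the distributions of Section 3.2 should be used instead.

\appendix

\section*{Appendix A: Derivation of the results}

$\bullet$ Reduction to an average over a circle

Two matrices $U$ with the same $w=U^\dagger v$ differ on the left by a unitary matrix that fixes $v$. This matrix commutes with the exchange $1-2vv^\dagger$. An invariant $P$ therefore depends only on the masses and on $w$, which justifies the definition of $W(p)$.

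The flat measure factorizes as \cite{HM}
\begin{equation}
dM\propto\prod_{i<k}|m_i^2-m_k^2|\prod_im_i\,dm_i\;dU,\qquad
dU\propto ds_{12}^2\,dc_{13}^4\,ds_{23}^2\,d\delta\,dP_\ell\,dP_M .
\end{equation}
Here $U=P_\ell R_{23}U_{13}(\delta)R_{12}P_M$ is the standard parametrization, and the diagonal phase matrices $P_\ell$ and $P_M$ are uniformly distributed. The integral over $P_M$ replaces $P$ by $W(p)$.

Up to an overall phase, $P_\ell^\dagger v=(0,e^{i\phi},1)^T/\sqrt2$ with $\phi$ uniform. Applying $R_{23}^T$ gives $(0,\psi_2,\psi_3)^T$, where
\begin{equation}
\psi_2=\frac{c_{23}e^{i\phi}-s_{23}}{\sqrt2},\qquad
\psi_3=\frac{s_{23}e^{i\phi}+c_{23}}{\sqrt2}.
\end{equation}
Applying $R_{12}^TU_{13}^\dagger$ next gives
\begin{align}
p_1&=|s_{12}\psi_2+c_{12}s_{13}e^{-i\delta}\psi_3|^2,\nonumber\\
p_2&=|c_{12}\psi_2-s_{12}s_{13}e^{-i\delta}\psi_3|^2,\qquad
p_3=c_{13}^2|\psi_3|^2 .
\label{pi}
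\end{align}
Set $\beta=2\Delta$, and define the unit vector $\mathbf r=(x,y,z)$ by
\begin{align}
x+iy&=2e^{i\delta}\psi_2\psi_3^*=e^{i\delta}(-\sin\beta\cos\phi+i\sin\phi),\nonumber\\
z&=|\psi_3|^2-|\psi_2|^2=\cos\beta\cos\phi .
\label{r}
\end{align}
Expanding the squares in Eq.~(\ref{pi}) yields
\begin{equation}
p_i=\bar p_i+\xi_ix+\zeta_iz,
\label{affine}
\end{equation}
with the coefficients (\ref{coef}). This is affine in $(x,z)$ and independent of $y$. A convex $W$ is thus a convex function $W(x,z)$ on the unit disk. Note also that $p_3$ depends only on $z$.

By Eq.~(\ref{r}), $\mathbf r$ moves at unit speed in $\phi$ along the great circle orthogonal to the vector $\mathbf n$ of Eq.~(\ref{n}). Moreover, $ds_{23}^2\,d\delta=\frac12\cos\beta\,d\beta\,d\delta$ is half the area element for $\mathbf n$. Up to a constant factor, which we absorb into $W$,
\begin{equation}
\rho(\mathbf n)=\frac1{2\pi}\oint_{\mathbf r\perp\mathbf n}d\phi\;W(x,z).
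\label{funk}
\end{equation}
In other words, $\rho$ is the Funk transform of $W$.

\medskip
$\bullet$ Result I

Write $-\sin\beta\cos\phi+i\sin\phi=r_\perp e^{i\chi}$, where $r_\perp=\sqrt{1-z^2}$. Then $x=r_\perp\cos(\chi+\delta)$. For $|\beta|<\pi/2$ and $0\le\phi<2\pi$, the point $(-\sin\beta\cos\phi,\sin\phi,\cos\beta\cos\phi)$ covers the sphere once, up to a null set. Its area element is $|\cos\phi|\,d\beta\,d\phi=dz\,d\chi$. We also have
\begin{equation}
\cos^2\phi=z^2+r_\perp^2\cos^2\chi,\qquad
\cos\beta=\left|\frac{z}{\cos\phi}\right|,\qquad
|\tan\beta|=\left|\frac{r_\perp\cos\chi}{z}\right| .
\end{equation}
Eqs.~(\ref{f}) and (\ref{funk}) therefore give
\begin{equation}
f(\delta)\propto\int_{-1}^1dz\int_0^{2\pi}d\chi\;W(r_\perp\cos\chi,z)\,k(\chi-\delta),
\end{equation}
with the kernel
\begin{equation}
k(\chi)=\frac{|z|}{z^2+r_\perp^2\cos^2\chi}\;
L\!\left(\frac12\arctan\left|\frac{r_\perp\cos\chi}{z}\right|\right).
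\end{equation}

Fix $0<|z|<1$. The kernel is a non-increasing function of $\cos^2\chi$. Since it has period $\pi$, we may replace $W$ by
\begin{equation}
S(\chi)=\tfrac12\left[W(r_\perp\cos\chi,z)+W(-r_\perp\cos\chi,z)\right].
\end{equation}
An even convex function of $x$ is non-decreasing in $|x|$. Hence $S$ is a non-decreasing function of $\cos^2\chi$.

The integral $T(\delta)=\int S(\chi)k(\chi-\delta)\,d\chi$ over one period is even and has period $\pi$, so it depends only on $|\sin\delta|$. We finish with the usual reflection argument for convolutions of unimodal functions. For $0\le\delta_1<\delta_2\le\pi/2$, put $\bar\delta=(\delta_1+\delta_2)/2$ and $d=(\delta_2-\delta_1)/2$. Substituting $\chi=\bar\delta+u$ and pairing $u$ with $-u$ gives
\begin{equation}
T(\delta_2)-T(\delta_1)=\int_0^{\pi/2}\!du\,
\big[S(\bar\delta-u)-S(\bar\delta+u)\big]\big[k(u+d)-k(u-d)\big].
\label{refl}
\end{equation}
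For $0<u<\pi/2$,
\begin{align}
\cos^2(\bar\delta-u)-\cos^2(\bar\delta+u)&=\sin2\bar\delta\,\sin2u>0,\nonumber\\
\cos^2(u-d)-\cos^2(u+d)&=\sin2d\,\sin2u>0 .
\end{align}
Both brackets in Eq.~(\ref{refl}) are thus non-negative. Integration over $z$ proves $f(\delta_2)\ge f(\delta_1)$.

If $W$ is strictly convex, the first bracket is positive. The second is positive near $u=\pi/2-d$, because $k$ is positive near $\pi/2$ and is strictly decreasing in $\cos^2\chi$ wherever it is positive. The inequality is then strict.

At $\Delta=0$ we have $x=-\sin\delta\sin\phi$ and $z=\cos\phi$. By Eq.~(\ref{funk}), $\rho(0,\delta)$ is an even convex function of $\sin\delta$, strictly convex if $W$ is. This proves the statement for maximal $\theta_{23}$. Only convexity in $x$ at fixed $z$ was used, so an extra factor depending on $p_3$ does not affect the proof.

\medskip
$\bullet$ Result II

The second component of $\mathbf n$ is $j$, so we write
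\begin{equation}
\mathbf n=\left(\sqrt{1-j^2}\cos\vartheta,\ j,\ \sqrt{1-j^2}\sin\vartheta\right),
\qquad \tan\vartheta=\frac{\tan2\Delta}{\cos\delta}.
\end{equation}
The vectors $(-\sin\vartheta,0,\cos\vartheta)$ and $(j\cos\vartheta,-\sqrt{1-j^2},j\sin\vartheta)$ form an orthonormal basis of the plane orthogonal to $\mathbf n$. Eq.~(\ref{funk}) becomes
\begin{equation}
\rho=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,
W\big(-\sin\vartheta\cos\varphi+j\cos\vartheta\sin\varphi,\ \cos\vartheta\cos\varphi+j\sin\vartheta\sin\varphi\big).
\label{mer}
\end{equation}
The arguments are affine in $j$, so $\rho$ is convex in $j$, and strictly so if $W$ is. The substitution $\varphi\to-\varphi$ shows that $\rho$ is even in $j$, and $\varphi\to\varphi+\pi$ shows that it is unchanged by $\vartheta\to\vartheta+\pi$. Hence $\rho$ is non-decreasing in $|j|$ on each curve. Every curve reaches $j=\pm1$, which are the points (\ref{cbm}).

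\medskip
$\bullet$ Result III

The area element for $\mathbf n$ is $dj\,d\vartheta$. By Eq.~(\ref{mer}), the density of $|j|$ on $[0,1]$ is non-decreasing. This gives the lower bound in Eq.~(\ref{jar}), with equality for constant $W$.

For the upper bound, note that the orthonormal pair $(\mathbf n,\mathbf r)$ has a rotation-invariant distribution before it is weighted by $W$. The weight depends only on $\mathbf r$. At given $\mathbf r$, the vector $\mathbf n$ is therefore uniform on the circle orthogonal to $\mathbf r$. Thus $j=\sqrt{1-y^2}\cos\varphi$ with $\varphi$ uniform, and $|j|\le|\cos\varphi|$ gives the bound. It is approached by $W\propto e^{-Np_1}$ as $N\to\infty$, since by Eq.~(\ref{pi}) $p_1$ vanishes at a single point of the sphere, which has $y=0$.

\medskip
$\bullet$ Result IV

At fixed $p$, Eq.~(\ref{eps}) is minimized by aligning the phases $\alpha_i$, which can be done with the Majorana phases. Hence
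\begin{equation}
\epsilon_{\min}^2=\min_\phi V(p),\qquad
V(p)=\sum_im_i^2p_i-\Big(\sum_im_ip_i\Big)^2 .
\end{equation}
Since $V$ is concave, $W=e^{-NV}$ is convex for every $N>0$, and the proofs of Results I and II apply to it. The function $V$ is continuous on a compact domain. As $N\to\infty$, the unnormalized integrals (\ref{funk}) and (\ref{f}) therefore satisfy
\begin{equation}
-\frac1N\ln\rho\to\epsilon_{\min}^2,\qquad
-\frac1N\ln f\to\min_{|\Delta|\le\Delta_0}\epsilon_{\min}^2,
\end{equation}
where $L$ is the indicator of the window. The monotonicity passes to these limits with the opposite sign.

\medskip
$\bullet$ Eqs.~(\ref{bessel}) and (\ref{Rbound})

By Eq.~(\ref{affine}), $\exp(-\sum_ig_ip_i)=\exp(-\sum_ig_i\bar p_i)\,e^{\mathbf h\cdot\mathbf r}$. The mean of $e^{\mathbf h\cdot\mathbf r}$ is $I_0(|\mathbf h\times\mathbf n|)$ on the circle orthogonal to $\mathbf n$, and $\sinh|\mathbf h|/|\mathbf h|$ on the sphere. This proves Eq.~(\ref{bessel}).

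The lower bound in Eq.~(\ref{Rbound}) follows from Result I. For the upper bound, set $\Delta=0$, so that $z=\cos\phi$. We have $x=0$ at $\delta=0$, and $x=-\sin\phi$ at $\delta=\pi/2$. Fix the $\alpha_i$ and put $F_0=\sum_i\tilde m_i(\bar p_i+\zeta_iz)$, which obeys $|F_0|\le m_{\max}$. Then
\begin{equation}
Q=Q_0(z)+\omega\Lambda x+\gamma\omega^2|\tilde m_1-\tilde m_2|^2x^2,
\quad
\Lambda=\lambda\Delta m_{21}^2+2\gamma\,{\rm Re}\big[(\tilde m_1-\tilde m_2)^*F_0\big].
\end{equation}
We average over $\phi\to-\phi$ and use $\cosh u\le e^{u^2/2}$. The integrand at $\delta=\pi/2$ is then at most $e^{Q_0}e^{t\sin^2\phi}$, with $t$ as in Eq.~(\ref{qt}).

Next, $Q_0=q_0+q_1z+q_2z^2$ with $q_2=\gamma|\sum_i\tilde m_i\zeta_i|^2\ge q$. After averaging over $z\to-z$, the weight $e^{Q_0}$ is proportional to
\begin{equation}
\left[\cosh(q_1z)\,e^{(q_2-q)z^2}\right]e^{-q\sin^2\phi}.
\end{equation}
The bracket is non-increasing in $\sin^2\phi$, while $e^{t\sin^2\phi}$ is non-decreasing. By Chebyshev's integral inequality, dropping the bracket cannot lower the weighted mean of $e^{t\sin^2\phi}$. The resulting bound does not depend on the $\alpha_i$, so
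\begin{equation}
{\cal R}\le\frac{\int d\phi\,e^{-(q-t)\sin^2\phi}}{\int d\phi\,e^{-q\sin^2\phi}} .
\end{equation}
Eq.~(\ref{Rbound}) follows from $\int_0^{2\pi}d\phi\,e^{-q\sin^2\phi}=2\pi e^{-q/2}I_0(q/2)$.

\medskip
$\bullet$ A counterexample without invariance

Suppose that only $A'$ is suppressed, $P\propto\exp(-a\,{\rm tr}\,M^\dagger M-2\eta|A'|^2)$. Since $\sqrt2A'=\sum_im_iU_{ei}^*w_i$, the average over $P_M$ depends only on $p$ and on the fixed numbers $\ell_i=m_i^2|U_{ei}|^2$. Eq.~(\ref{funk}) therefore still holds, with
\begin{equation}
W\propto1-\eta\sum_i\ell_ip_i+\frac{\eta^2}2\Big[2\Big(\sum_i\ell_ip_i\Big)^2-\sum_i\ell_i^2p_i^2\Big]+O(\eta^3).
\end{equation}
Its second derivative in $x$ is $\eta^2\omega^2(\ell_1^2+\ell_2^2-4\ell_1\ell_2)+O(\eta^3)$. For small $\eta$ this is negative if $2-\sqrt3<\ell_2/\ell_1<2+\sqrt3$. In IH, $\ell_2/\ell_1\simeq0.44$--$0.45$, so Result I is reversed and CP conservation is preferred.

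\section*{Appendix B: Relation to the reflection symmetry and to anarchy}

The $\mu$-$\tau$ reflection symmetry \cite{HS} imposes Eq.~(\ref{cbm}) on each mass matrix, as do suitable real residual symmetries \cite{real}. In our ensembles such matrices have probability zero. The densities (\ref{class}) and (\ref{gauss}) are unchanged by the reflection, but this only makes the points (\ref{cbm}) stationary. The ensembles with $\gamma<0$ share this invariance and can have their minimum there. It is convexity that makes these points maxima.

In anarchy the density of $\sin\delta$ peaks at $\pm1$ \cite{HM}. This peak is the Jacobian of a flat distribution of $\delta$. Result I concerns the density of $\delta$ itself, so it describes an enhancement over anarchy, which saturates the lower bound in Eq.~(\ref{jar}). The enhancement is not shared by all approximate flavor symmetries. For example, scans of $U(1)$ models with random coefficients show a mild preference for $\delta=0$ \cite{AFMM}.

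\begin{thebibliography}{99}

\bibitem{NuFIT} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, arXiv:2612.27390.

\bibitem{FN} T.~Fukuyama and H.~Nishiura, hep-ph/9702253.

\bibitem{XZ} Z.-z.~Xing and Z.-h.~Zhao, arXiv:1512.04207.

\bibitem{FM} T.~Fukuyama and Y.~Mimura, ``$\mu$-$\tau$ symmetry breaking and CP violation in the neutrino mass matrix,'' arXiv:2001.11185.

\bibitem{Grimus} W.~Grimus, A.~S.~Joshipura, S.~Kaneko, L.~Lavoura, H.~Sawanaka and M.~Tanimoto, hep-ph/0408123.

\bibitem{MR} R.~N.~Mohapatra and W.~Rodejohann, hep-ph/0507312.

\bibitem{BY} T.~Baba and M.~Yasu\`e, hep-ph/0612034.

\bibitem{GJP} S.~Gupta, A.~S.~Joshipura and K.~M.~Patel, arXiv:1301.7130.

\bibitem{LMW} J.~Liao, D.~Marfatia and K.~Whisnant, arXiv:1506.03013; see also arXiv:1205.6860.

\bibitem{Zhao} Z.-h.~Zhao, arXiv:1605.04498.

\bibitem{GHY} S.-F.~Ge, H.-J.~He and F.-R.~Yin, arXiv:1001.0940.

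\bibitem{GDR} S.-F.~Ge, D.~A.~Dicus and W.~W.~Repko, arXiv:1104.0602; arXiv:1108.0964.

\bibitem{XZhou} Z.-z.~Xing and S.~Zhou, arXiv:1404.7021.

\bibitem{HS} P.~F.~Harrison and W.~G.~Scott, hep-ph/0210197; W.~Grimus and L.~Lavoura, hep-ph/0305309.

\bibitem{HMW} L.~J.~Hall, H.~Murayama and N.~Weiner, hep-ph/9911341.

\bibitem{HM} N.~Haba and H.~Murayama, hep-ph/0009174; the measure is given in Eqs.~(17) and (24).

\bibitem{RP} N.~Rosenzweig and C.~E.~Porter, Phys.\ Rev.\ {\bf 120}, 1698 (1960); T.~Guhr and H.~A.~Weidenm\"uller, Ann.\ Phys.\ {\bf 199}, 412 (1990).

\bibitem{real} A.~S.~Joshipura and K.~M.~Patel, arXiv:1507.01235; H.-J.~He, W.~Rodejohann and X.-J.~Xu, arXiv:1507.03541.

\bibitem{AFMM} G.~Altarelli, F.~Feruglio, I.~Masina and L.~Merlo, arXiv:1207.0587.

\end{thebibliography}

\end{document}
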